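\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ques}[subsection]{Question}
\newtheorem{setup}[subsection]{}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\id}{id}

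\begin{document}

\title{General linear groups of Banach spaces with prescribed homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every group is the group of components of the general linear group of some Banach space. This settles a problem recorded in Schr\"oder's survey on groups of invertible elements. More generally, every connected CW complex is weakly equivalent to the classifying space of the projective linear group of a Banach space.

The main step attaches to each unital Banach algebra $A$ a non-separable Banach space $E$ such that $A$ is a retract of the operator algebra $\cL(E)$ and $A^\times\to\GL(E)$ is a homotopy equivalence. It also shows that every pair of countable abelian groups is the $K$-theory of some $\cL(E)$. Suitable algebras $A$ come from a linear construction resembling the one behind the Stacey--Roberts Lemma.
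\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

This article is about the homotopy type of the Banach--Lie group $\GL(E)$ of invertible operators on a Banach space $E$. It is the structure group of all vector bundles with fibre $E$, among them the tangent bundles of manifolds modelled on $E$. Its homotopy type therefore decides how many such bundles there are.

Kuiper \cite{Kuiper} proved that $\GL(\ell^2)$ is contractible, and the same holds for $c_0$ and $\ell^p$, see \cite{Neubauer}. Douady \cite{Douady} found the first complex space for which $\GL(E)$ is disconnected. Mityagin and Edelstein \cite{ME} obtained the homotopy types of matrix groups from powers of the James space and of $C[0,\omega_1]$. An account of this period is \cite{Mityagin}. Schr\"oder's survey \cite{Schroeder} records as an open problem to determine which groups occur as the \emph{index group} $\pi_0\GL(E)$. It asks the same for general Banach algebras, where non-abelian and finite examples are due to Yuen \cite{Yuen} and Paulsen \cite{Paulsen}.

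Spaces with few operators have provided further examples. They realise particular algebras as quotients of $\cL(E)$, for instance the semigroup algebras of \cite{GM} and the algebras $C(K)$ for compact metric $K$ \cite{Motakis}. In $K$-theory, Laustsen \cite{Laustsen} realised the pairs $(\Z^m,\Z^n)$ and Zs\'ak \cite{Zsak} the group $K_0=\mathbb{Q}$. We know of no earlier construction which applies to all Banach algebras.
\medskip

Let us state the results. The ground field $\K$ is $\R$ or $\C$. The first theorem says that operator algebras of Banach spaces have exactly the same unit groups, up to homotopy, as arbitrary Banach algebras.
\smallskip

\textbf{Theorem A} \emph{For every unital Banach algebra $A$ there are a Banach space $E$ and contractive unital homomorphisms}
\[
 j\colon A\to\cL(E),\qquad \sigma\colon\cL(E)\to A,\qquad \sigma\circ j=\id_A,
\]
\emph{such that $j$ induces a homotopy equivalence $\GL_n(A)\to\GL(E^n)$ for every $n\geq1$.}
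\smallskip

The space $E$ is built from mappings of a long ordinal interval into $A\times A$, and $j$ acts by pushforward. The homomorphism $\sigma$ generalises the character of $\cL(C[0,\omega_1])$ studied in \cite{ME,LW}; its description by closed unbounded sets follows \cite{KKL}. From algebra we borrow the encoding of a ring by a system of subspaces \cite{Brenner} and the use of disjoint stationary sets to restrict endomorphisms \cite{EM}. The kernel of $\sigma$ is dealt with by a version of Kuiper's infinite repetition argument.

We then choose $A$ so as to prescribe the homotopy type. Write $\PGL(E)=\GL(E)/\K^\times$.
\smallskip

\textbf{Theorem B} \emph{For every connected CW complex $X$ there is a Banach space $E$ over $\K$ such that $\GL(E)\cong\K^\times\times\PGL(E)$ and the classifying space of $\PGL(E)$ is weakly equivalent to $X$.}
\smallskip

The construction of the algebra has a parallel in the work of Amiri and Schmeding \cite{AS}. They construct a Lie group as the unit group of a monoid of self-maps which preserve a submersion. Their tool is the Stacey--Roberts Lemma, whose proof extends each vertical tangent vector to a vertical vector field, following Stacey \cite{Stacey}. Those vector fields have compact support and lead to groups beyond the Banach setting. We ask for bounded \emph{linear} vector fields, and impose two conditions similar to Stacey's on them as relations in a universal Banach algebra. This enlarges a given open subset of a Hilbert space to a homogeneous space. The enlargement turns out to preserve the homotopy type. To prove this we use separation and realisation arguments of the kind found in \cite{Agler,HM}.

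Theorems A and B answer Schr\"oder's question and its analogue in $K$-theory for countable groups.
\smallskip

\textbf{Theorem C} \emph{Every group is isomorphic to $\pi_0\GL(E)$ for some complex Banach space $E$, and also for some real one. Every pair of countable abelian groups is isomorphic to $\big(K_0(\cL(E)),K_1(\cL(E))\big)$ for some complex Banach space $E$.}
\smallskip

All proofs are in ZFC. The spaces $E$ are not separable, even if $A$ is; the separable case is not settled here.

\section{Notation and preliminaries}

\begin{setup}[Conventions]
In a unital Banach algebra $\cB$ we require $\|1\|=1$, and $\cB^\times$ denotes the unit group. An operator \emph{factors through} a Banach space $F$ if it is the composite of a bounded operator into $F$ and a bounded operator defined on $F$.

We write $\dens W$ for the least infinite cardinal $\tau$ such that $W$ has a dense subset of at most $\tau$ elements. The points of $W$ are separated by $\dens W$ bounded functionals. In a $c_0$-sum of Banach spaces, each vector has only countably many non-zero coordinates, and each bounded functional is non-zero on only countably many summands.
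\end{setup}

\begin{setup}[Linear monoids]
View a Banach space as a groupoid over a point. The product of \cite[Definition 2.1]{AS} then reads $(f\star g)(x)=f(x)+g(x+f(x))$, which is $f+g+gf$ for linear maps. This formula makes every closed left ideal $J$ of a unital Banach algebra $\cB$ a monoid, and $f\mapsto1+f$ is an anti-isomorphism onto the multiplicative monoid $1+J$. The unit group of the latter is
\[
 G(J):=(1+J)\cap\cB^\times ,
\]
because $(1+f)^{-1}=1-(1+f)^{-1}f$. It is open in $1+J$ and is a Banach--Lie group.
\end{setup}

\begin{setup}[Open subsets of Banach spaces]\label{setup:open}
A weak equivalence between open subsets of Banach spaces is a homotopy equivalence \cite{Palais}.

Let $g$ be a continuous map from a compact polyhedron to such an open set $O$. Take a sufficiently fine triangulation, and a map $g'$ which is affine on each simplex and sufficiently close to $g$ at the vertices. By uniform continuity, the linear homotopy from $g$ to $g'$ stays in $O$. We call $g'$ an \emph{affine approximation} of $g$.
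\end{setup}

\begin{setup}[Clubs and stationary sets]\label{setup:club}
Let $\kappa$ be a regular uncountable cardinal. A \emph{club} is a closed unbounded subset of $\kappa$, and a set is \emph{stationary} if it meets every club. We use the following facts from \cite[Chapter 8]{Jech}.
\begin{enumerate}
\item The following are clubs: an intersection of fewer than $\kappa$ clubs; the diagonal intersection $\{\delta\mid\delta\in C_\xi\text{ for all }\xi<\delta\}$ of clubs $C_\xi$; the set of limit points of an unbounded set; the set of limit ordinals closed under a given map $\kappa\to\kappa$.
\item For each infinite regular $\mu<\kappa$, the ordinals of cofinality $\mu$ form a stationary set.
\item (Solovay) Every stationary set is the union of $\kappa$ disjoint stationary sets.
\item (Fodor) If $r(\delta)<\delta$ for all $\delta$ in a stationary set, then $r$ is constant on a stationary subset.
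\end{enumerate}
\end{setup}

\section{A space of mappings with few operators}\label{sect:Z}

Fix a unital Banach algebra $A$. Let $Q:=A\times A$ with the maximum norm, on which $A$ acts by left multiplication. For $i\in I:=A\sqcup\{\infty\}$ define closed subspaces
\[
 Q_a:=\{(x,xa)\mid x\in A\}\quad(a\in A),\qquad Q_\infty:=\{0\}\times A .
\]

\begin{lem}\label{lem:subspaces}
An operator $S\in\cL(Q)$ leaves every $Q_i$ invariant if and only if it is left multiplication by some $b\in A$. In this case $\|S\|=\|b\|$.
\end{lem}

\begin{proof}
Left multiplications preserve the $Q_i$ and have the stated norm. Conversely, invariance of $Q_0$ and $Q_\infty$ gives $S=S_1\times S_2$. Invariance of $Q_a$ then means $S_2(xa)=S_1(x)a$. Taking $a=1$ gives $S_1=S_2$, and taking $x=1$ gives $S_2(a)=S_1(1)a$.
\end{proof}

Put $\lambda:=|A|^{\aleph_0}$ and $\kappa:=\lambda^+$. Then $\lambda^{\aleph_0}=\lambda$, and $\kappa$ is regular and larger than $\omega_1$. Let $\Theta\subseteq\kappa$ be the stationary set of ordinals of cofinality $\omega_1$. By \ref{setup:club} we can choose pairwise disjoint stationary sets $S_i$, $i\in I$, consisting of ordinals of cofinality $\omega$.

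\begin{defn}
Let $Z$ be the closed subspace of $\ell^\infty(\kappa,Q)$ spanned by the following maps.
\begin{itemize}
\item The \emph{steps} $\one_{[0,\gamma]}\,q$, where $\gamma<\kappa$ and $q\in Q$.
\item The \emph{zigzags} $w_\eta\,q$. Here $\eta=(\eta_n)_{n\geq0}$ is a strictly increasing sequence of ordinals with supremum in some $S_i$, the vector $q$ lies in the corresponding $Q_i$, and $w_\eta$ is the indicator function of $\bigcup_n(\eta_{2n},\eta_{2n+1}]$.
\end{itemize}
Multiplication by $\one_{[0,\gamma]}$ is denoted by $P_\gamma$. For $b\in A$, the pushforward $(b_*f)(\beta):=b\,f(\beta)$ preserves steps and zigzags, so $b_*\in\cL(Z)$.
\end{defn}

\begin{lem}\label{lem:Z}
Let $f\in Z$.
\begin{enumerate}
\item[(a)] The map $f$ vanishes outside $[0,\gamma]$ for some $\gamma<\kappa$.
\item[(b)] For each $\delta\in\Theta$ there is $\gamma<\delta$ such that $f$ is constant on $[\gamma,\delta]$.
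\item[(c)] For each $\alpha\in S_i$, the class of $f(\beta)$ in $Q/Q_i$ converges as $\beta\nearrow\alpha$.
\item[(d)] For each $\gamma<\kappa$ we have $P_\gamma Z\subseteq Z$ and $\dens P_\gamma Z\leq\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta$ be a limit ordinal. Every step is constant on some interval $[\gamma,\delta]$ with $\gamma<\delta$. So is every zigzag, unless $\delta=\sup\eta$. In that case $\delta$ lies in exactly one $S_i$, and the zigzag has values in $Q_i$. Thus (a)--(c) hold for the generators. They pass to linear combinations and to uniform limits of sequences; for (a) and (b) this uses that $\kappa$ and $\delta$ have uncountable cofinality.

The operator $P_\gamma$ sends steps to steps and fixes the zigzags with $\sup\eta\leq\gamma$. It sends every other zigzag to a finite linear combination of steps. Hence $P_\gamma Z$ is the closed span of at most $\lambda^{\aleph_0}\cdot|Q|=\lambda$ generators, which proves (d).
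\end{proof}

We shall need to control operators into $Z$ from several spaces with a similar structure.

\begin{defn}
A \emph{filtration} of a Banach space $W$ is a family $(P_\gamma)_{\gamma<\kappa}$ of projections such that
\[
 P_\beta P_\gamma=P_{\min(\beta,\gamma)},\qquad \|w\|=\max\big(\|P_\gamma w\|,\|w-P_\gamma w\|\big),\qquad\dens P_\gamma W\leq\lambda,
\]
and such that each $w\in W$ is fixed by some $P_\gamma$. A vector $w$ \emph{settles below} $\delta$ if $\beta\mapsto P_\beta w$ is constant on $[\gamma,\delta)$ for some $\gamma<\delta$.
\end{defn}

By Lemma \ref{lem:Z}, the operators $P_\gamma$ form a filtration of $Z$.

\begin{lem}\label{lem:settle}
Let $W$ be a Banach space with a filtration and let $u\colon W\to Z$ be a bounded operator. There is a club $C$ such that $(uw)(\delta)=0$ whenever $\delta\in C\cap\Theta$ and $w$ settles below $\delta$.
\end{lem}

\begin{proof}
We first show that for each $\gamma<\kappa$ there is $\gamma'<\kappa$ with
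\begin{equation}\label{eq:blocks}
 uP_\gamma=P_{\gamma'}uP_\gamma\qquad\text{and}\qquad P_\gamma u=P_\gamma uP_{\gamma'} .
\end{equation}
The first identity holds for all large $\gamma'$, since $\dens P_\gamma W\leq\lambda$ and $\kappa$ is regular.

For the second, let $\mu\in W^*$. The norm condition on the filtration gives $\|\mu\|=\|\mu P_\beta\|+\|\mu-\mu P_\beta\|$. A sequence of unit vectors norming $\mu$ is fixed by $P_\beta$ for all large $\beta$. For these $\beta$ we have $\|\mu P_\beta\|=\|\mu\|$, hence $\mu=\mu P_\beta$. Apply this to $\mu=\varphi P_\gamma u$, where $\varphi$ runs through $\lambda$ functionals separating the points of $P_\gamma Z$. The second identity follows for all large $\gamma'$.

Let $C$ be the club of limit ordinals closed under $\gamma\mapsto\gamma'$. Suppose that $\delta\in C\cap\Theta$ and that $P_\beta w$ is constant for $\beta\in[\gamma,\delta)$. Then $w':=w-P_\gamma w$ satisfies $P_\beta w'=0$ for all $\beta<\delta$. By the second identity in \eqref{eq:blocks}, $uw'$ vanishes on $[0,\delta)$. It therefore vanishes at $\delta$, by Lemma \ref{lem:Z}(b). By the first identity, $uP_\gamma w$ vanishes beyond $\gamma'<\delta$. Hence $(uw)(\delta)=0$.
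\end{proof}

\begin{prop}\label{prop:sigma}
For each $T\in\cL(Z)$ there is a unique $\sigma_Z(T)\in A$ such that, for some club $C$,
\begin{equation}\label{eq:sigma}
 (Tf)(\delta)=\sigma_Z(T)\,f(\delta)\qquad\text{for all }f\in Z,\ \delta\in C\cap\Theta .
\end{equation}
The map $\sigma_Z\colon\cL(Z)\to A$ is a contractive unital homomorphism, and $\sigma_Z(b_*)=b$ for $b\in A$.
\end{prop}

\begin{proof}
Let $C$ be the club given by Lemma \ref{lem:settle} for $u=T$.

\paragraph{Step 1:} \emph{$T$ acts pointwise on $C\cap\Theta$.}
Let $\delta\in C\cap\Theta$. If $f(\delta)=0$, then $f$ settles below $\delta$ by Lemma \ref{lem:Z}(b), so $(Tf)(\delta)=0$. Applying this to $f-\one_{[0,\delta]}f(\delta)$, we obtain for all $f\in Z$
\[
 (Tf)(\delta)=T_\delta\big(f(\delta)\big),\qquad\text{where }T_\delta q:=\big(T(\one_{[0,\delta]}q)\big)(\delta).
\]
Note that $\|T_\delta\|\leq\|T\|$.

\paragraph{Step 2:} \emph{The operator $T_\delta$ is eventually independent of $\delta$.}
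Fix $q\in Q$. For $\delta\in C\cap\Theta$ choose $r(\delta)<\delta$ such that $T(\one_{[0,\delta]}q)$ is constant on $[r(\delta),\delta]$. By Step 1,
\[
 T_{\delta'}q=\big(T(\one_{[0,\delta]}q)\big)(\delta')=T_\delta q\qquad\text{for }\delta'\in C\cap\Theta\cap[r(\delta),\delta].
\]
By Fodor's theorem, $r$ takes a single value $r_q$ on an unbounded set. Hence $T_\delta q$ is constant on $C\cap\Theta\cap[r_q,\kappa)$. As $|Q|\leq\lambda$, the $r_q$ are bounded in $\kappa$. After removing an initial segment from $C$, there is thus one operator $S$ with $T_\delta=S$ for all $\delta\in C\cap\Theta$.

\paragraph{Step 3:} \emph{$S$ comes from $A$.}
Let $i\in I$ and $q\in Q_i$. The stationary set $S_i$ contains a limit point $\alpha$ of $C\cap\Theta$. Choose a strictly increasing sequence $\eta$ in $C\cap\Theta$ with supremum $\alpha$. Then $T(w_\eta q)$ has the value $0$ at each $\eta_{2n}$ and the value $Sq$ at each $\eta_{2n+1}$. Lemma \ref{lem:Z}(c) forces $Sq\in Q_i$. By Lemma \ref{lem:subspaces}, $S$ is left multiplication by an element of norm at most $\|T\|$.

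This proves \eqref{eq:sigma}. Any finitely many clubs have a common point $\delta\in\Theta$, and evaluation at $\delta$ maps $Z$ onto $Q$. So \eqref{eq:sigma} determines $\sigma_Z(T)$ and shows that $\sigma_Z$ is linear and multiplicative. It also gives $\sigma_Z(b_*)=b$.
\end{proof}

Our next task is to describe the kernel of $\sigma_Z$.

\begin{defn}\label{defn:F}
For a club $C$ put $Z_C:=\{f\in Z\mid f|_{C\cap\Theta}=0\}$. Let $F_0$ be the $c_0$-sum of the spaces $Z_C$ over all clubs $C$. Choose a set $\Lambda$ with $|\Lambda|>\max(\kappa,\dens F_0)$, and put $F:=c_0(\Lambda,F_0)$.
\end{defn}

Lemma \ref{lem:Z} gives $\dens Z\leq\kappa$. The operators $P_\gamma$ and $b_*$ preserve each $Z_C$. Since $\Lambda$ is infinite, $F\cong F^n\cong c_0(\N,F)$.

\begin{prop}\label{prop:kernel}
An operator $T\in\cL(Z)$ satisfies $\sigma_Z(T)=0$ if and only if it factors through $F$.
\end{prop}

\begin{proof}
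If $\sigma_Z(T)=0$, then $T$ maps into some $Z_C$ by \eqref{eq:sigma}. This space is a direct summand of $F$, so $T$ factors through $F$.

Conversely, let $T=uv$ with $v\colon Z\to F$ and $u\colon F\to Z$. The space $F$ is a $c_0$-sum of spaces of the form $Z_C$. Since $\dens Z\leq\kappa$, the image of $v$ lies in the sum $W$ of $\kappa$ of these summands, say $Z_{C_\xi}$ for $\xi<\kappa$. A filtration of $W$ is given by
\[
 (P_\gamma w)_\xi:=\begin{cases}P_\gamma w_\xi&\text{if }\xi\leq\gamma,\\0&\text{if }\xi>\gamma.\end{cases}
\]
Let $\delta\in\Theta$ belong to the diagonal intersection of the $C_\xi$, and let $w\in W$. Only countably many $\xi<\delta$ have $w_\xi\neq0$. For each of them $w_\xi(\delta)=0$, so $w_\xi$ vanishes on an interval $[\gamma_\xi,\delta]$ with $\gamma_\xi<\delta$. As $\delta$ has cofinality $\omega_1$, some $\gamma<\delta$ exceeds all these $\xi$ and $\gamma_\xi$. Then $P_\beta w=P_\gamma w$ for $\gamma\leq\beta<\delta$.

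Thus \emph{every} $w\in W$ settles below $\delta$. By Lemma \ref{lem:settle} there is a club $C$ such that all elements of $u(W)$ vanish on $C\cap\Theta$. Hence $\sigma_Z(T)=0$.
\end{proof}

\section{The Lie group of invertible operators}

We do not need to know the unit group of $\ker\sigma_Z$. Adding the summand $F$ to $Z$ makes the corresponding group contractible.

\begin{prop}\label{prop:contract}
Let $Z'$ and $F_0$ be Banach spaces, and let $\Lambda$ be a set with $|\Lambda|>\tau:=\dens(Z'\oplus F_0)$. Put $F:=c_0(\Lambda,F_0)$ and $E:=Z'\oplus F$. Suppose that the ideal $J\subseteq\cL(E)$ of operators which factor through $F$ is closed. Then $G(J)$ is contractible.
\end{prop}

\begin{proof}
By \ref{setup:open} it suffices to deform every continuous map $g\colon\mathbb{S}^m\to G(J)$, $m\geq0$, to the constant map $1$.

Let $\rho_t$ be the rotation of $F\oplus F$ by the angle $\pi t/2$. For $a,b\in\GL(F)$ the path
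\begin{equation}\label{eq:rot}
 t\mapsto(a\oplus1)\,\rho_t\,(1\oplus b)\,\rho_t^{-1},\qquad t\in[0,1],
\end{equation}
joins $a\oplus b$ to $ab\oplus1$. It is continuous in $(t,a,b)$.

\paragraph{Step 1:} \emph{Making $g$ the identity on a copy of $F$.}
Regard $E$ as a $c_0$-sum indexed by $\Lambda\sqcup\{*\}$, where $*$ labels $Z'$. Let $p_\xi$ be the coordinate projections. Join two indices $\xi,\zeta$ by an edge if $p_\xi g(s)p_\zeta\neq0$ for some $s$. It is enough to let $s$ run through a countable dense set.

For fixed $\zeta$ and $s$, the image of $g(s)p_\zeta$ has density at most $\tau$, so it involves at most $\tau$ coordinates. For fixed $\xi$ and $s$, the operator $p_\xi g(s)$ is non-zero on at most $\tau$ summands, as one sees by composing with $\tau$ separating functionals. Hence every connected component of the graph has at most $\tau$ vertices, and there are $|\Lambda|$ components.

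Divide the components not containing $*$ into two families of cardinality $|\Lambda|$. This yields decompositions
\[
 E\cong E_0\oplus F\oplus F,\qquad g=g_0\oplus g_1\oplus g_2 .
\]
By \eqref{eq:rot}, $g$ is homotopic to $h\oplus1$ on $E'\oplus F$, where $E':=E_0\oplus F$ and $h:=g_0\oplus g_1g_2$. The homotopy changes $g$ only on $F\oplus F\cong F$, so it stays in $G(J)$.

\paragraph{Step 2:} \emph{Moving $h$ to $F$.}
Each $h(s)-1$ factors through $F$. Replace $h$ by an affine approximation with the same values at the vertices. Then
\[
 h(s)=1+\sum_{l=1}^N t_l(s)u_lv_l
\]
with continuous functions $t_l$ and operators $v_l\colon E'\to F$, $u_l\colon F\to E'$. Using $F^N\cong F$, we write this as $h(s)=1+u(s)v$, with $v\colon E'\to F$ fixed and $u(s)\colon F\to E'$ continuous in $s$. On $E'\oplus F$ we have
\[
 \begin{pmatrix}1&-u\\0&1\end{pmatrix}
 \begin{pmatrix}1+uv&0\\0&1\end{pmatrix}
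 \begin{pmatrix}1&0\\v&1\end{pmatrix}
 =
 \begin{pmatrix}1&0\\v&1\end{pmatrix}
 \begin{pmatrix}1&0\\0&1+vu\end{pmatrix}
 \begin{pmatrix}1&-u\\0&1\end{pmatrix}.
\]
In particular, $k:=1+vu$ takes values in $\GL(F)$. The triangular factors contract linearly to $1$ within $G(J)$. Thus $g$ is homotopic to $1_{E'}\oplus k$.

\paragraph{Step 3:} \emph{Infinite repetition.}
The copy of $F$ in $E'$ is isomorphic to $c_0(\N,F)$. So we may write $E\cong E_0\oplus c_0(\N,F)$ in such a way that our map is $1\oplus(k\oplus1\oplus1\oplus\cdots)$. Applying \eqref{eq:rot} to infinitely many pairs of summands at once gives
\[
 k\oplus1\oplus1\oplus\cdots\ \simeq\ k\oplus(k^{-1}\oplus k)\oplus(k^{-1}\oplus k)\oplus\cdots
 \ =\ (k\oplus k^{-1})\oplus(k\oplus k^{-1})\oplus\cdots\ \simeq\ 1 .
\]
Both homotopies are norm continuous, because the same homotopy is used in every pair. They are the identity on $E_0$, so they stay in $G(J)$.
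\end{proof}

We can now prove Theorem A, in the following form.

\begin{thm}\label{thm:A}
Let $A$ be a unital Banach algebra, and let $Z$ and $F$ be the spaces of Section \ref{sect:Z}. Put $E:=Z\oplus F$ with the maximum norm. Let $j(b):=b_*$ act on every summand. For $T\in\cL(E)$ put $\sigma(T):=\sigma_Z(T_{ZZ})$, where $T_{ZZ}$ is the compression of $T$ to $Z$.

Then $j$ and $\sigma$ are contractive unital homomorphisms with $\sigma\circ j=\id_A$. For every $n\geq1$, the group $\GL(E^n)$ is the semidirect product of a contractible Banach--Lie group and $\GL_n(A)$.
\end{thm}

\begin{proof}
In block notation, $(TT')_{ZZ}=T_{ZZ}T'_{ZZ}+T_{ZF}T'_{FZ}$. The last term factors through $F$, so $\sigma_Z$ annihilates it by Proposition \ref{prop:kernel}. Thus $\sigma$ is multiplicative. The other assertions about $j$ and $\sigma$ follow from Proposition \ref{prop:sigma}.

The three blocks of $T$ other than $T_{ZZ}$ always factor through $F$. By Proposition \ref{prop:kernel} and $F\cong F^2$, the kernel of $\sigma$ therefore consists precisely of the operators which factor through $F$. The same description holds for the kernel $J$ of the induced homomorphism $\cL(E^n)=M_n(\cL(E))\to M_n(A)$. In particular this ideal is closed.

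Since $E^n\cong Z^n\oplus F$, Proposition \ref{prop:contract} shows that $G(J)$ is contractible. Finally, the section $j$ gives $\GL(E^n)\cong G(J)\rtimes\GL_n(A)$.
\end{proof}

\section{Unit groups with prescribed homotopy type}\label{sect:units}

For Theorem B it remains to find a suitable algebra. Its unit group will be, up to scalars, the stabiliser of a point in a homogeneous space.

\subsection*{Interlude: Vertical vector fields and submersions}
\addcontentsline{toc}{subsection}{Interlude: Vertical vector fields and submersions}

In \cite[Proposition 3.3]{AS}, the diffeomorphisms $\varphi$ which satisfy $\beta\circ\varphi=\beta$ for a submersion $\beta$ are shown to form a Lie group. The reason is that the pushforward $\beta_*$ is a linear surjection in suitable charts \cite[Lemma 2.4]{AS}. The charts are built from vector fields $X(v)$, one for each tangent vector $v$, such that
\begin{equation}\label{eq:stacey}
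 X(v)\text{ has the value }v\text{ at the foot point of }v,\qquad X(v)\text{ is vertical if }v\text{ is vertical},
\end{equation}
see \cite[Lemma C.2]{AS}.

Here is the linear counterpart. Let $\cB$ be a unital Banach algebra with a character $\varepsilon$, and put $\cB_0:=\ker\varepsilon$. Let $M$ be a Banach left $\cB$-module with a non-zero bounded functional $\chi$ such that $\chi(bm)=\varepsilon(b)\chi(m)$. The elements of $\cB_0$ are then linear vector fields on $M$, vertical for the submersion $\chi$. The group $G(\cB_0)$ preserves $\chi$. Fields as in \eqref{eq:stacey} exist for all vertical vectors at the points of
\begin{equation}\label{eq:Y}
 Y:=\{y\in M\mid\chi(y)=1,\ \cB y=M\}.
\end{equation}

\begin{lem}\label{lem:subm}
The set $Y$ is open in $\chi^{-1}(1)$, and every $G(\cB_0)$-orbit in $Y$ is open. For $y\in Y$ with annihilator $L$, the map $g\mapsto gy$ is a principal $G(L)$-bundle from $G(\cB_0)$ onto the orbit of $y$.
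\end{lem}

\begin{proof}
In the charts $g\mapsto g-1$ and $y'\mapsto y'-y$, the orbit map is the linear map $\cB_0\to\ker\chi$, $b\mapsto by$. It is surjective, since $\cB y=M$ and $\chi(by)=\varepsilon(b)$.

By the Bartle--Graves theorem \cite{BG}, a bounded linear surjection of Banach spaces has a continuous right inverse $s$ with $s(0)=0$. For small $m\in\ker\chi$ the element $1+s(m)$ is invertible and sends $y$ to $y+m$. So the orbit is a neighbourhood of $y$ in $\chi^{-1}(1)$, and the orbit map has continuous local sections. Finally $L\subseteq\cB_0$, so the stabiliser of $y$ is $G(L)$.
\end{proof}

For unimodular rows over a Banach algebra, fibrations of this kind go back to \cite{CL}.

\subsection*{Adjoining the vector fields}
\addcontentsline{toc}{subsection}{Adjoining the vector fields}

We start from the following standard fact.

\begin{lem}\label{lem:U}
Every CW complex is homotopy equivalent to an open subset of a Hilbert space over $\K$.
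\end{lem}

\begin{proof}
We may replace the complex by a simplicial complex $|K|$ with vertex set $\Gamma$. For $x\in\ell^2(\Gamma,\R)$ with $m(x):=\sup_\gamma x_\gamma>0$, the set $s(x):=\{\gamma\mid x_\gamma\geq m(x)/2\}$ is finite. Moreover $s(x')\subseteq s(x)$ for all $x'$ near $x$. Hence
\[
 U:=\{x\mid m(x)>0\text{ and }s(x)\text{ is a simplex of }K\}
\]
is open. Barycentric coordinates define a continuous map $i\colon|K|\to U$.

Let $r(x)\in|K|$ have coordinates proportional to $\max(x_\gamma-m(x)/2,0)$. Locally $r$ takes values in one simplex, so it is continuous. Every point $y$ of the segment from $x$ to $ir(x)$ satisfies $m(y)>0$ and $s(y)\subseteq s(x)$. Also $ri$ maps each simplex into itself. So both composites are linearly homotopic to the identity. For $\K=\C$ use $U+\sqrt{-1}\,\ell^2(\Gamma,\R)$.
\end{proof}

From now on $U$ is a connected open subset of a Hilbert space $H$, and $o\in U$. Put $V:=\K\times H$ and let $\chi\colon V\to\K$ be the first coordinate. We identify $H$ with $\ker\chi$ and write $\hat x:=(1,x)$.

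\begin{setup}[The algebra]\label{setup:B}
Let $d(x):=\min\{1,\operatorname{dist}(x,H\setminus U)\}$, and let $\Sigma$ be the set of all pairs $k=(x_k,v_k)\in U\times H$ with $\|v_k\|\leq d(x_k)$. Denote by $\cP$ the free unital $\K$-algebra on generators $a_k$, $k\in\Sigma$. For $p\in\cP$ put
\[
 \|p\|:=\sup\big\{\|p(b)\|\ \big|\ b=(b_k)_{k\in\Sigma}\text{ is a family of contractions on a Hilbert space}\big\}.
\]
This is a finite submultiplicative seminorm. Let $\cB$ be the Hausdorff completion. The constant term defines a character $\varepsilon$ of $\cB$.

For $t\in[0,1]$, the substitution $a_k\mapsto ta_k$ defines a contractive unital endomorphism of $\cB$. By density of $\cP$, its value at an element of $\cB$ depends continuously on $t$. These endomorphisms contract $G(\cB_0)$ to $1$.
\end{setup}

\begin{setup}[The module]\label{setup:M}
Let $\Rel$ be the $\cB$-submodule of the algebraic tensor product $\cB\otimes V$ generated by the elements
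\begin{equation}\label{eq:rel}
 a_k\otimes\hat x_k-1\otimes v_k,\qquad k\in\Sigma .
\end{equation}
These relations say that $a_k$ has the value $v_k$ at $\hat x_k$, as in \eqref{eq:stacey}. We identify $v\in V$ with $1\otimes v$. The relations with $x_k=o$ show that every element of $\cB\otimes V$ is congruent modulo $\Rel$ to one of the form $b\otimes\hat o$.

Let $L$ be the closure of the left ideal $\{b\mid b\otimes\hat o\in\Rel\}$, and put $M:=\cB/L$. There is a unique module map
\[
 [\,\cdot\,]\colon\cB\otimes V\to M
\]
which vanishes on $\Rel$ and satisfies $[b\otimes\hat o]=b+L$. The functional $\varepsilon\otimes\chi$ vanishes on $\Rel$. Hence $L\subseteq\cB_0$, and $\varepsilon$ induces a functional $\chi$ on $M$ with $\chi([y])=(\varepsilon\otimes\chi)(y)$. Define $Y$ by \eqref{eq:Y}.

For $v\in H$ we have $\|[v]\|\leq\|v\|/d(o)$. If $x\in U$, then $\cB[\hat x]$ contains $[v]$ for all $v\in H$ by \eqref{eq:rel}. It therefore contains the generator $[\hat o]=[\hat x]+[o-x]$. Consequently
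\[
 \iota\colon U\to Y,\qquad x\mapsto[\hat x],
\]
is well defined and continuous.
\end{setup}

The proof of the next lemma occupies Appendix \ref{app}.

\begin{lem}[Deformation Lemma]\label{lem:deform}
The map $\iota\colon U\to Y$ is a weak homotopy equivalence.
\end{lem}

\begin{proof}[Proof of Theorem B]
Choose $U\simeq X$ by Lemma \ref{lem:U}. The space $Y$ is path connected by Lemma \ref{lem:deform}, so it is a single $G(\cB_0)$-orbit by Lemma \ref{lem:subm}. The annihilator of $[\hat o]$ is $L$. Thus $G(\cB_0)\to Y$ is a principal $G(L)$-bundle, and its total space is contractible by \ref{setup:B}. It follows that the classifying space of $G(L)$ is weakly equivalent to $X$.

Let $A:=\K1+L\subseteq\cB$. This is a unital Banach algebra with character $\varepsilon$, and $A^\times=\K^\times\times G(L)$. Take $E$ from Theorem \ref{thm:A}. The homomorphism $\varepsilon\circ\sigma\colon\GL(E)\to\K^\times$ is the identity on scalars. Hence $\GL(E)\cong\K^\times\times\PGL(E)$, and $\PGL(E)$ is isomorphic to the kernel of $\varepsilon\circ\sigma$.

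This kernel is the semidirect product of a contractible group and $G(L)$. So the homomorphism $G(L)\to\PGL(E)$ is a homotopy equivalence. It induces a weak equivalence of classifying spaces.
\end{proof}

\section{Index groups and $K$-theory}

The two corollaries below contain Theorem C.

\begin{cor}
Let $\Gamma_0$ be a group and let $\Gamma_1,\Gamma_2,\dots$ be abelian groups. There is a complex Banach space $E$, and also a real one, with
\[
 \pi_0\GL(E)\cong\Gamma_0,\qquad\pi_1\GL(E)\cong\Z\oplus\Gamma_1,\qquad\pi_n\GL(E)\cong\Gamma_n\quad(n\geq2).
\]
\end{cor}

\begin{proof}
Apply Theorem B with $\K=\C$ to a CW approximation of $\prod_{n\geq0}K(\Gamma_n,n+1)$. For the real case, regard the resulting algebra $\cL(E)$ as a real Banach algebra and apply Theorem \ref{thm:A} to it.
\end{proof}

\begin{cor}
For every complex unital Banach algebra $A$, the map $j$ of Theorem \ref{thm:A} induces isomorphisms $K_*(A)\cong K_*(\cL(E))$. In particular, if $G_0,G_1$ are countable abelian groups and $g\in G_0$, then there is a complex Banach space $E$ with
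\[
 \big(K_0(\cL(E)),[\id_E],K_1(\cL(E))\big)\cong(G_0,g,G_1).
\]
\end{cor}

\begin{proof}
By definition $K_1(A)=\varinjlim\pi_0\GL_n(A)$. By Bott periodicity, $K_0(A)$ is naturally isomorphic to $\varinjlim\pi_1\GL_n(A)$, see \cite[\S\S8--9]{Blackadar}. So the first assertion follows from Theorem \ref{thm:A}. Every triple $(G_0,g,G_1)$ as above is isomorphic to $(K_0(A),[1],K_1(A))$ for some unital $C^*$-algebra $A$, by \cite[Proposition 4.3.3]{Rordam}.
\end{proof}

Uncountable cardinals entered both in the construction of $\sigma$ and in Step 1 of Proposition \ref{prop:contract}. This leaves the following question.

\begin{ques}
Is every countable group isomorphic to $\pi_0\GL(E)$ for a separable Banach space $E$?
\end{ques}

\appendix
\section{Proof of the Deformation Lemma}\label{app}

We keep the notation of \ref{setup:B} and \ref{setup:M}. The plan is to certify that a polynomial element generates $M$ by a tuple of positive matrices. Certificates form convex sets, so they can be chosen continuously. Each certificate then determines a deformation into $U$.

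\begin{defn}
A \emph{finite datum} consists of a non-empty finite set $\Sigma_0\subseteq\Sigma$ and a finite-dimensional subspace $V_0\subseteq V$ such that
\begin{itemize}
\item $V_0$ contains $\hat o$, and contains $\hat x_k$ and $v_k$ for all $k\in\Sigma_0$;
\item $V_0\cap H$ is spanned by vectors $v$ with $(o,v)\in\Sigma_0$.
\end{itemize}
Any finite subsets of $\Sigma$ and $V$ are contained in a finite datum. For $n\geq0$ let $N_n\subseteq\cP\otimes V_0$ be the span of the elements $w\otimes v$, where $v\in V_0$ and $w$ is a word of length at most $n$ in the $a_k$, $k\in\Sigma_0$.

A \emph{representation} of the datum consists of a Hilbert space $\cH$, contractions $b_k$ of $\cH$ for $k\in\Sigma_0$, and a linear map $f\colon V_0\to\cH$ with
\[
 b_kf(\hat x_k)=f(v_k)\qquad(k\in\Sigma_0).
\]
Setting $b_k:=0$ for $k\notin\Sigma_0$ makes $\cH$ a $\cB$-module. Then $f$ extends to a module map $e\colon\cB\otimes V_0\to\cH$. By the second condition above, $f(\hat o)=0$ implies $f=0$.

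We call $y\in N_n$ \emph{nowhere zero} if $e(y)\neq0$ in every representation with $f\neq0$.
\end{defn}

\begin{lem}\label{lem:finite}
Let $D$ be compact. Let $y$ be a continuous map from $D$ to a finite-dimensional subspace of $\cP\otimes V$ such that $[y(s)]\in Y$ for all $s$. Then there are a finite datum and $n\geq1$ such that every $y(s)$ is a nowhere zero element of $N_n$.
\end{lem}

\begin{proof}
Take a basis $(y_l)$ of the subspace and elements $g_l\in\cB$ with $y_l-g_l\otimes\hat o\in\Rel$. Replacing $y_l$ by $g_l$ in the expansion of $y(s)$ defines a continuous map $g\colon D\to\cB$ with $[y(s)]=g(s)+L$.

Fix $s$. Since $[y(s)]$ generates $M$, there is $b\in\cB$ with $bg(s)-1\in L$. By the definition of $L$, there is then $\ell\in\cB$ such that $\ell\otimes\hat o\in\Rel$ and $bg(s)-\ell$ is invertible. The same pair $(b,\ell)$ works near $s$. Hence finitely many pairs suffice for all of $D$.

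The finitely many elements $y_l-g_l\otimes\hat o$ and $\ell\otimes\hat o$ are $\cB$-linear combinations of finitely many relations \eqref{eq:rel}. Choose a finite datum which contains the indices of these relations and for which all $y_l$ lie in some $N_n$ with $n\geq1$.

Suppose that $e(y(s))=0$ in a representation of this datum. Then $g(s)$ and each $\ell$ annihilate $f(\hat o)$. So does one of the invertible elements $bg(s)-\ell$. Hence $f(\hat o)=0$ and $f=0$.
\end{proof}

\begin{setup}[Certificates]\label{setup:cert}
Fix a finite datum and $n\geq1$, and put $N:=N_n$. Choose a basis $z_1,\dots,z_r$ of $N_{n-1}$ consisting of the elements $w\otimes v$, where $w$ is a word and $v$ belongs to a fixed basis of $V_0$. The elements $a_kz_l$ and the basis of $V_0$ together form a basis of $N$. For $k\in\Sigma_0$ consider the columns
\[
 \mathbf{x}_k:=(\hat x_k,z_1,\dots,z_r),\qquad\mathbf{v}_k:=(v_k,a_kz_1,\dots,a_kz_r)\qquad\text{in }N^{r+1}.
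\]
For a Hermitian matrix $C$ and a column $w$ of vectors in a Hilbert space, write $C[w]:=\langle Cw,w\rangle$. Given a tuple $C=(C_k)_{k\in\Sigma_0}$ of Hermitian matrices of size $r+1$ and a linear map $h$ from $N$ to a Hilbert space, put
\[
 \Phi_C(h):=\sum_{k\in\Sigma_0}\big(C_k[h\mathbf{v}_k]-C_k[h\mathbf{x}_k]\big).
\]
We call $C$ a \emph{certificate} for $y\in N$ if every $C_k$ is positive definite and
\begin{equation}\label{eq:cert}
 \Phi_C(h)>0\qquad\text{for all linear }h\colon N\to\K\text{ with }h\neq0\text{ and }h(y)=0 .
\end{equation}
Expansion in an orthonormal basis shows that \eqref{eq:cert} then also holds for maps $h$ with values in any Hilbert space.

The certificates for a fixed $y$ form a convex set. For fixed $C$, the set of $y$ which it certifies is open. Indeed, the pairs $(y,h)$ with $h$ in the unit sphere of $N^*$, $h(y)=0$ and $\Phi_C(h)\leq0$ form a closed set, and the sphere is compact.
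\end{setup}

\begin{lem}\label{lem:cert}
Every nowhere zero $y\in N$ has a certificate.
\end{lem}

\begin{proof}
Let $\mathcal{Q}$ be the compact convex set of positive semidefinite Hermitian forms $q$ on $N$ which have trace $1$ in our basis and satisfy $q(y,y)=0$. If $\mathcal{Q}$ is empty, then \eqref{eq:cert} is vacuous. Otherwise let $\Psi_k(q)$ be the $q$-Gram matrix of $\mathbf{v}_k$ minus that of $\mathbf{x}_k$.

Suppose that all $\Psi_k(q)$ are negative semidefinite for some $q\in\mathcal{Q}$. Let $\cH$ be the quotient of $N$ by the null space of $q$, and let $h\colon N\to\cH$ be the quotient map. Sending the entries of $h\mathbf{x}_k$ to the corresponding entries of $h\mathbf{v}_k$ defines a contraction on their span. Extend it by zero on the orthogonal complement to obtain $b_k$. Together with $f:=h|_{V_0}$ this is a representation, and induction on word length gives $e|_N=h$. Thus $f\neq0$ and $e(y)=0$, which is a contradiction.

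So the compact convex set $\{(\Psi_k(q))_k\mid q\in\mathcal{Q}\}$ misses the closed convex cone of tuples of negative semidefinite matrices. Strict separation yields positive semidefinite matrices $C_k$ with
\[
 \sum_k\operatorname{tr}\big(C_k\Psi_k(q)\big)>0\qquad\text{for all }q\in\mathcal{Q}.
\]
By compactness, this remains true after adding a small positive multiple of the identity to each $C_k$. Taking for $q$ the normalisation of $|h(\cdot)|^2$ gives \eqref{eq:cert}.
\end{proof}

\begin{lem}\label{lem:generate}
If $y\in N$ has a certificate, then $\cB[y]=M$.
\end{lem}

\begin{proof}
By \eqref{eq:cert} and compactness of the unit sphere of $N^*$, the form $\Phi_C(h)+\rho^2|h(y)|^2$ on $N^*$ is positive definite for large $\rho$. Let $\mathbf{x}$ and $\mathbf{v}$ be the columns obtained by stacking the $C_k^{1/2}\mathbf{x}_k$ and the $C_k^{1/2}\mathbf{v}_k$, respectively. For some $\theta>0$ we then have
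\[
 (1+\theta)\|h\mathbf{x}\|^2\leq\|h\mathbf{v}\|^2+\rho^2|h(y)|^2\qquad(h\in N^*).
\]
So $(h\mathbf{v},\rho h(y))\mapsto h\mathbf{x}$ is a well-defined linear map of norm less than $1$. Extend it by zero on the orthogonal complement of its domain. We obtain a scalar matrix $T$ with $\|T\|<1$ and a scalar column $c$ such that
\[
 \mathbf{x}=T\mathbf{v}+cy .
\]
By \eqref{eq:rel}, $[\mathbf{v}]=\Delta[\mathbf{x}]$ for a diagonal matrix $\Delta$ whose diagonal entries are among the $a_k$. By the definition of the norm of $\cB$, the entries of $(T\Delta)^m$ have norm at most $\|T\|^m$. Hence $1-T\Delta$ is invertible over $\cB$, and
\[
 [\mathbf{x}]=(1-T\Delta)^{-1}c\,[y].
\]
The entries of $\mathbf{x}$ span $N_{n-1}$, which contains $\hat o$. Therefore $\cB[y]$ contains the generator $[\hat o]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:deform}]
Let $D$ be a closed disc of dimension $m\geq0$. Let $\bar y\colon D\to Y$ and $\xi\colon\partial D\to U$ be continuous with $\bar y|_{\partial D}=\iota\circ\xi$. It suffices to deform $(\bar y,\xi)$, through pairs of this kind, to a pair of the form $(\iota\circ\xi',\xi'|_{\partial D})$ with $\xi'\colon D\to U$.

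\paragraph{Step 1:} \emph{A continuous family of certificates.}
The elements of $\cP\otimes V$ on which $\varepsilon\otimes\chi$ equals $1$ have dense image in $\chi^{-1}(1)\subseteq M$. Triangulate $D$ finely. To each boundary vertex $s$ assign $\widehat{\xi(s)}$. To each other vertex $s$ assign one of these elements whose class is close to $\bar y(s)$. Let $y\colon D\to\cP\otimes V$ be the extension which is affine on simplices.

Since $U$ and $Y$ are open, \ref{setup:open} lets us replace $\bar y$ by $[y]$ and $\xi$ by its affine approximation. The two linear homotopies are compatible because $x\mapsto[\hat x]$ is affine. Now $y(s)=\widehat{\xi(s)}$ for all $s\in\partial D$.

Choose a finite datum and $N=N_n$ by Lemma \ref{lem:finite}. Every $y(s)$ has a certificate by Lemma \ref{lem:cert}. By the openness and convexity noted in \ref{setup:cert}, a partition of unity gives certificates $C(s)$ for $y(s)$ which depend continuously on $s$.

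\paragraph{Step 2:} \emph{The deformation.}
Let $C_k'$ be the positive definite matrix obtained from $C_k=C_k(s)$ by deleting the first row and column. Completing the square gives scalars $c_{k,l}$ and $p_k>0$, continuous in $s$, such that
\begin{equation}\label{eq:schur}
 C_k\big[(w_0,w_1,\dots,w_r)\big]=C_k'\big[(w_l-c_{k,l}w_0)_{l=1}^r\big]+p_k\|w_0\|^2 .
\end{equation}
For $t\in[0,1]$ define a linear map $R=R_{s,t}\colon N\to N$ by recursion on word length:
\[
 R|_{V_0}:=\id,\qquad R(a_kz_l):=t\,a_kR(z_l)+(1-t)\,c_{k,l}\,v_k .
\]
This map does not increase word length, is continuous in $(s,t)$, and preserves $\varepsilon\otimes\chi$. Moreover $R_{s,1}=\id$ and $R_{s,0}(N)\subseteq V_0$.

Put $y_t(s):=R_{s,t}\,y(s)$. For $s\in\partial D$ we have $y(s)\in V_0$, so $y_t(s)$ is independent of $t$.

\paragraph{Step 3:} \emph{The deformation stays in $Y$.}
Take a representation with $e(y_t(s))=0$, and put $h:=e\circ R_{s,t}$. Then $h(y(s))=0$ and $h|_{V_0}=f$. From $b_kf(\hat x_k)=f(v_k)$ and the definition of $R$ we obtain
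\[
 h(v_k)=b_kh(\hat x_k),\qquad h(a_kz_l)-c_{k,l}h(v_k)=t\,b_k\big(h(z_l)-c_{k,l}h(\hat x_k)\big).
\]
Applying one contraction to every entry of a column $w$ does not increase $C_k'[w]=\|(C_k')^{1/2}w\|^2$. Hence \eqref{eq:schur} gives $C_k[h\mathbf{v}_k]\leq C_k[h\mathbf{x}_k]$ for all $k$, and so $\Phi_{C(s)}(h)\leq0$.

As $C(s)$ is a certificate for $y(s)$, it follows that $h=0$, and thus $f=0$. So $y_t(s)$ is nowhere zero. By Lemmas \ref{lem:cert} and \ref{lem:generate}, $[y_t(s)]\in Y$.

\paragraph{Step 4:} \emph{The deformation ends in $U$.}
We have $y_0(s)\in V_0$ and $\chi(y_0(s))=1$. Hence $y_0(s)=\widehat{\xi'(s)}$ for a continuous map $\xi'\colon D\to H$ which extends $\xi$.

Suppose that $z:=\xi'(s)\notin U$. Define $f\colon V_0\to H$ by $f(\mu,x):=x-\mu z$. For $k\in\Sigma_0$ we have
\[
 \|f(v_k)\|=\|v_k\|\leq d(x_k)\leq\|x_k-z\|=\|f(\hat x_k)\| .
\]
So there are contractions $b_k$ of $H$ with $b_kf(\hat x_k)=f(v_k)$. In this representation $f(\hat o)=o-z\neq0$ and $e(y_0(s))=0$, contrary to Step 3. Hence $\xi'$ takes its values in $U$, and $[y_0]=\iota\circ\xi'$.
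\end{proof}

\end{document}
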